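\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\vi{\varphi}
\newcommand\kk{\Bbbk}
\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\cM{\mathscr M}
\newcommand\cK{\mathscr K}
\newcommand\cP{\mathscr P}
\newcommand\cR{\mathscr R}
\newcommand\sm{\mathsf m}
\newcommand\sn{\mathsf n}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\so{\mathfrak{so}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\hL{\hat L}
\newcommand\hLa{\hat\Lambda}
\newcommand\hW{\widehat W}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
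\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds for fibers]{Optimal bounds for fibers of characters in Gelfand-Tsetlin categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the fibers of characters for right Galois orders, and for a larger class of twisted orders, without assuming freeness, normality or principality. At smooth points we determine exactly the largest fiber that a Galois order with given data can have. A fiber can be empty when the stabilizer is infinite, but not when the reflections in the stabilizer generate a finite group. As an application we show that every character of the Gelfand-Tsetlin subalgebra of $U(\so_n)$ extends to at least one and to finitely many simple modules, and we find the sharp bound for the Gelfand-Tsetlin multiplicities of $\so_n$.
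\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a finite extension of affine commutative domains in which the smaller ring is normal. Every character of the smaller ring extends to the larger one, and the degree bounds the number of extensions. Futorny and Ovsienko \cite{FO2} found a noncommutative form of the existence and finiteness statements. The goal of this paper is to find the corresponding form of the bound and to apply it to the orthogonal Lie algebras.

Let $\Ga$ be a commutative subalgebra of an algebra $U$ and let $\sm\in\Specm\Ga$. For a $U$-module $M$ let $M(\sm)$ be the space of vectors killed by a power of $\sm$. The \emph{fiber} $\Phi(\sm)$ is the set of isomorphism classes of simple $U$-modules with $M(\sm)\ne0$. Its size and the multiplicities of its members are all controlled by
$$\mu(\sm)=\sum_{M\in\Phi(\sm)}\dim M(\sm).$$

The main theorem of \cite{FO2} assumes that the stabilizer of $\sm$ is finite. It states that $\Phi(\sm)$ is non-empty for a right Galois order and finite for a two-sided one. The general estimate given there is the number of generators of a certain $\Ga$-module, which depends on $U$. A combinatorial estimate is obtained when $U$ is free over $\Ga$. For $\gl_n$ it equals $1!\,2!\cdots(n-1)!$, and this number does occur as a multiplicity \cite{FGRZ}. Hartwig \cite{H} proved that the fibers of co-principal Galois orders are non-empty whatever the stabilizer. Webster \cite{W} bounded $\mu(\sm)$ by an index of stabilizers for principal orders built from a reflection group and a group of translations, again assuming freeness. The simple Gelfand-Tsetlin modules of $\gl_n$ are classified in \cite{KTWWY}, \cite{W}.

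An extension of the theory beyond type $A$ was anticipated in \cite{FO2}. For $\so_n$, generic modules were constructed by Mazorchuk \cite{M} and by Disch \cite{D}, who also proved that the Gelfand-Tsetlin subalgebra is a Harish-Chandra subalgebra. Integral weight modules over a related family of algebras, the truncated shifted iYangians, are studied in \cite{SSX}. To our knowledge, neither existence nor finiteness has been proved for arbitrary characters in the case of $\so_n$. One obstacle is that $U(\so_n)$ is in general not a Galois ring for its natural data (Remark~\ref{rem-GK}). We therefore enlarge the class of orders.

\emph{Throughout, $\kk$ is algebraically closed of characteristic $0$, $\Ga\neq\kk$ is a finitely generated commutative domain with field of fractions $K$, $L/K$ is a finite Galois extension with group $G$, and $\La$ is the integral closure of $\Ga$ in $L$. We fix a submonoid $\cM\subset\Aut_\kk L$ normalized by $G$, whose elements have distinct restrictions to $K$ and satisfy $\vi^{-1}(\La)\subset\La$.}

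Put $\cK=(L*\cM)^G$. Recall \cite{FO1} that a \emph{Galois ring} is a subring $U\subset\cK$, finitely generated over $\Ga$, with $KU=UK=\cK$. It is a \emph{right Galois order} if it meets every finite dimensional right $K$-subspace of $\cK$ in a finitely generated right $\Ga$-module, and a \emph{Galois order} if the same also holds on the left. The condition $\vi^{-1}(\La)\subset\La$ is automatic once a right Galois order exists \cite[Proposition 2.4]{FO2}.

\begin{definition}\label{def}
Let $U\supset\Ga$ be a $\kk$-algebra which is torsion-free as a right $\Ga$-module. Put $V=U\otimes_\Ga L$ and
$$V_\vi=\{v\in V\mid \ga v=v\,\vi^{-1}(\ga)\text{ for all }\ga\in\Ga\},\qquad\vi\in\cM.$$
We call $U$ a \emph{twisted right Galois order} if
\begin{itemize}
\item[(O1)] $V=\bigoplus_{\vi\in\cM}V_\vi$ and $\dim_LV_\vi\le1$ for all $\vi$;
\item[(O2)] for every finite $S\subset\cM$, the right $\Ga$-module $U(S)=U\cap\bigoplus_{\vi\in S}V_\vi$ is finitely generated.
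\end{itemize}
\end{definition}

Every right Galois order satisfies this definition. Indeed, Galois descent gives $V=\cK\otimes_KL=L*\cM$ and $V_\vi=\vi L$, and (O2) is a special case of the order condition.

The monoid $\hW=G\cM$ acts on $\Specm\La$. Let $\pi:\Specm\La\to\Specm\Ga$ be the projection and let $\ell_1,\dots,\ell_r$ represent the $G$-orbits in $\pi^{-1}(\sm)$. Set
$$T(\ell)=\{\vi\in\cM\mid\pi(\vi\ell)=\pi(\ell)\},\qquad d(\sm)=\sum_{i=1}^r|T(\ell_i)|.$$
If $\Ga$ is normal then $r=1$. In this case we fix $\ell$ over $\sm$ and denote its stabilizers in $\hW$, $G$ and $\cM$ by $H$, $G_\ell$ and $\cM_\ell$. Then $d(\sm)=|H|/|G_\ell|$, and this number is finite exactly when $\cM_\ell$ is finite, which is the hypothesis of \cite{FO2}. When $\cM$ is a group, we call $w\in H\setminus\{1\}$ a \emph{reflection} if it fixes pointwise a divisor through $\ell$. The reflections generate a normal subgroup $N\subset H$.

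Our main result is the following.

\begin{thmA}
Let $U$ be a twisted right Galois order over $\Ga$ and $\sm\in\Specm\Ga$.
\begin{enumerate}
\item If $d(\sm)$ is finite, then $1\le|\Phi(\sm)|\le\mu(\sm)\le d(\sm)$.
\item If $\Ga$ is normal, $\cM$ is a group and $N$ is finite, then $\Phi(\sm)$ is non-empty, even when $H$ is infinite.
\item The finiteness of $N$ cannot be omitted: there is a Galois order over $\kk[x,y]$ with $\cM\simeq\bZ$ which has an empty fiber.
\end{enumerate}
\end{thmA}

Thus a one-sided order already has finite fibers, and Webster's bound needs none of its additional hypotheses. For Galois orders at smooth points we find the best possible bound for each choice of the data.

\begin{thmB}
Let $\Ga$ be normal and $\cM$ a finitely generated group. Suppose that $\Ga$ is regular at $\sm$, $\La$ is regular at $\ell$, and $H$ is finite. Put
$$\beta(\sm)=[N:G_\ell]\sum_{\chi\in\Irr(H/N)}\chi(1).$$
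Then $|\Phi(\sm)|\le\mu(\sm)\le\beta(\sm)$ for every right Galois order in $\cK$, and there is a Galois order in $\cK$ with $|\Phi(\sm)|=\beta(\sm)$.
\end{thmB}

Note that $\beta(\sm)=d(\sm)$ if and only if $H/N$ is abelian. For example, if $G=1$ and $\cM$ is the quaternion group acting on the plane, then at the origin $d(\sm)=8$ and $\beta(\sm)=6$.

Finally we carry the theory over to types $B$ and $D$. Let $r_k=\lfloor k/2\rfloor$ and let $W_k$ be the Weyl group of $\so_k$, acting on $\bC^{r_k}$. Thus $|W_{2r+1}|=2^rr!$ and $|W_{2r}|=2^{r-1}r!$.

\begin{thmC}
Let $U=U(\so_n(\bC))$, $n\ge3$, and let $\Ga$ be generated by the centers of $U(\so_k)$, $2\le k\le n$. Let $\sm\in\Specm\Ga$ have Harish-Chandra parameters $\ell^{(k)}\in\bC^{r_k}$. Then
$$1\le|\Phi(\sm)|\le\mu(\sm)\le\prod_{k=2}^{n-1}\big|W_k\ell^{(k)}\cap(\ell^{(k)}+\bZ^{r_k})\big|\le Q:=\prod_{k=2}^{n-1}|W_k|.$$
Moreover, $\dim M(\sm)=Q$ for some simple module $M$ and some $\sm$.
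\end{thmC}

The bound $Q$ is therefore sharp for multiplicities and for $\mu$. We do not determine the largest \emph{number} of modules in a fiber of the particular algebra $U(\so_n)$, and we do not treat type $C$.

Theorems A, B and C are proved in Sections \ref{sec-rep}, \ref{sec-opt} and \ref{sec-so} respectively.

\section{Preliminaries}

\subsection{Notations}
We regard points of $\Specm\La$ as characters, so that $w\ell=\ell\circ w^{-1}$ for $w\in\hW$. Every element of $\hW$ is uniquely of the form $g\vi$, and uniquely of the form $\vi g$, with $g\in G$ and $\vi\in\cM$. In particular the homomorphisms $\vi^{-1}:\Ga\to\La$ are pairwise distinct. The completion $\hLa_\ell$ of $\La$ at $\ell$ is a normal domain, and $\hL_\ell$ denotes its field of fractions. The group $G$ acts on $V$ through $L$, and $gV_\vi=V_{g\vi g^{-1}}$.

\subsection{Stabilizers}
Let $\Ga$ be normal. Then $\vi\in T(\ell)$ if and only if $G\vi$ meets $H$, and in that case $G\vi\cap H$ is a coset of $G_\ell$. Hence $|H|=|G_\ell|\,d(\sm)$. If $H$ is infinite, then infinitely many $w_1,w_2,\ldots\in H$ have the same image under the homomorphism $\hW\to G$. The elements $w_iw_1^{|G|-1}$ are distinct and lie in $\cM_\ell$. So $d(\sm)$ is finite if and only if $\cM_\ell$ is finite.

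If $\Ga$ is arbitrary and $\cM$ is a group, then $T(\ell)$ is a finite union of cosets of $\cM_\ell$. So $d(\sm)$ is finite if and only if all points over $\sm$ have finite stabilizers.

\subsection{Weight components}\label{sub-weight}
Let $B$ be a complete noetherian local $\kk$-algebra with maximal ideal $\sm_B$ and residue field $\kk$. Let $X$ be a $(\Ga,B)$-bimodule which is a union of subbimodules finitely generated over $B$. For $x\in X$ the ring $(\Ga\otimes B)/\mathrm{Ann}\,x$ is finite over $B$, hence is a product of local rings. Therefore
$$X=\bigoplus_{\sn\in\Specm\Ga}X(\sn),$$
where $X(\sn)$ consists of those $x$ whose annihilator lies in no maximal ideal other than $\sn\otimes B+\Ga\otimes\sm_B$. Bimodule homomorphisms preserve this decomposition. If $X\sm_B=0$, it is the usual decomposition into generalized weight spaces.

Suppose that the action of $\Ga$ on $X$ extends to an action of $U$ commuting with $B$. For $u\in U$ we denote by $\tau_u$ the $B$-linear operator on $X(\sm)$ given by the action of $u$ followed by the projection onto $X(\sm)$. Homomorphisms of $(U,B)$-bimodules commute with $\tau_u$.

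\section{Representations of twisted Galois orders}\label{sec-rep}

In this section $U$ is a twisted right Galois order and $R$ is the completion of $\Ga$ at $\sm$.

\subsection{The local bimodule}
The ring $R$ is flat over $\Ga$. So $P=U\otimes_\Ga R$ is the union of the subbimodules $U(S)\otimes_\Ga R$, which are finitely generated over $R$, and \S\ref{sub-weight} applies to $P$. Put $A=P(\sm)$. This is a one-sided version of the completed algebra used in \cite{DFO}, \cite{FO2}, \cite{W}. We have $0\ne1\otimes1\in A$. Since $P/P\sm=U/U\sm$, the module $U/U\sm$ is the sum of its weight components, and
$$(U/U\sm)(\sm)=A/A\sm.$$

For $\ell\in\pi^{-1}(\sm)$ consider the canonical map
$$j_\ell:P\longrightarrow P\otimes_R\hL_\ell=\bigoplus_{\vi\in\cM}V_\vi\otimes_L\hL_\ell.$$
Let $\supp_\ell x$ be the set of $\vi$ for which $j_\ell(x)$ has a nonzero component. For $g\in G$ we have $gj_\ell=j_{g\ell}$, and so $\supp_{g\ell}x=g(\supp_\ell x)g^{-1}$.

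\begin{lemma}\label{lem-supp}
Let $x\in P$ and let $S\subset\cM$ be finite.
\begin{enumerate}
\item $x\in U(S)\otimes_\Ga R$ if and only if $\supp_\ell x\subset S$ for all $\ell\in\pi^{-1}(\sm)$. In particular, $x=0$ if all $j_\ell(x)$ vanish.
\item If $x\in A$, then $\supp_\ell x\subset T(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensor the exact sequence $0\to U(S)\to U\to\bigoplus_{\vi\notin S}V_\vi$ with $R$. Since $\La\otimes_\Ga R=\prod_\ell\hLa_\ell$, the module $V_\vi\otimes_\Ga R$ embeds in $\prod_\ell V_\vi\otimes_L\hL_\ell$. This proves (1). An element $\ga\in\Ga$ acts on $V_\vi\otimes_L\hL_\ell$ as the scalar $\vi^{-1}(\ga)\in\hLa_\ell$, whose residue is $\ga(\vi\ell)$. Hence this bimodule equals its own $\pi(\vi\ell)$-component, which proves (2).
\end{proof}

\begin{corollary}\label{cor-rank}
If $d(\sm)$ is finite, then $A$ is a finitely generated right $R$-module. If it is a direct sum of $t$ nonzero submodules, then $t\le d(\sm)$.
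\end{corollary}

\begin{proof}
By Lemma \ref{lem-supp}, $A\subset U(S)\otimes_\Ga R$ for the finite set $S=\bigcup_\ell T(\ell)$. Let $A=A_1\oplus\dots\oplus A_t$ with $A_s\neq0$. Since $A$ is a direct summand of $P$, the space $\bigoplus_sA_s\otimes_R\hL_{\ell_i}$ embeds in $\bigoplus_{\vi\in T(\ell_i)}V_\vi\otimes_L\hL_{\ell_i}$, which has dimension at most $|T(\ell_i)|$. By Lemma \ref{lem-supp}(1), for each $s$ there is an $i$ with $A_s\otimes_R\hL_{\ell_i}\ne0$. Summing dimensions over $i$ gives $t\le d(\sm)$.
\end{proof}

\subsection{Finiteness of extensions of characters}
Suppose that $d(\sm)$ is finite. For $u\in U$ let $t(u)$ be the number of distinct eigenvalues of $\tau_u$ on the finite dimensional space $A/A\sm$.

\begin{lemma}\label{lem-spec}
\begin{enumerate}
\item $\mu(\sm)=\max_{u\in U}t(u)$.
\item The algebra $R[\tau_u]\subset\End_RA$ has exactly $t(u)$ maximal ideals, and $A$ is a direct sum of $t(u)$ nonzero right $R$-submodules.
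\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2). The commutative algebra $R[\tau_u]$ is finite over $R$, so it is a product of local rings $C_s$. The residues $c_s\in\kk$ of $\tau_u$ in these rings are distinct. Accordingly $A=\bigoplus A_s$, and $A_s\ne0$ because the action is faithful. By Nakayama's lemma $A_s/A_s\sm\neq0$, and $c_s$ is the only eigenvalue of $\tau_u$ on this space.

Every $M\in\Phi(\sm)$ is a quotient of $U/U\sm$. Hence $M(\sm)$ is a quotient of $A/A\sm$, and $\End_UM=\kk$. Let $M_1,\dots,M_e\in\Phi(\sm)$ be distinct. By the Jacobson density theorem some $u\in U$ preserves each $M_i(\sm)$ and has $\sum\dim M_i(\sm)$ distinct eigenvalues on $\bigoplus M_i(\sm)$. All of them are eigenvalues of $\tau_u$ on $A/A\sm$. Thus $\mu(\sm)\le\max t(u)$.

Conversely, a cyclic module generated by a nonzero vector of weight $\sm$ has a quotient in $\Phi(\sm)$. By induction on the dimension of the $\sm$-component, $U/U\sm$ has a finite filtration whose factors either lie in $\Phi(\sm)$ or have zero $\sm$-component. So every eigenvalue of $\tau_u$ on $A/A\sm$ occurs on some $M(\sm)$ with $M\in\Phi(\sm)$. Hence $t(u)\le\mu(\sm)$.
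\end{proof}

\subsection{Extension of characters with infinite stabilizer}

\begin{proposition}\label{prop-refl}
If $\Ga$ is normal, $\cM$ is a group and $N$ is finite, then $U\sm\ne U$.
\end{proposition}

\begin{proof}
Here $\Ga=\La^G$, and $R=\hLa_\ell^{G_\ell}$ is a normal domain. For $\vi\in T(\ell)$ choose $w_\vi\in G\vi\cap H$. Then $\vi^{-1}$ and $w_\vi^{-1}$ agree on $\Ga$. The set $T_0=\{\vi\mid w_\vi\in NG_\ell\}$ is finite, contains $1$ and is stable under conjugation by $G_\ell$. Identify $A$ with $j_\ell(A)$, and let $p$ be the projection onto $\bigoplus_{\vi\in T_0}V_\vi\otimes\hL_\ell$. By Lemma \ref{lem-supp} the $R$-module $A_0=\{x\in A\mid p(x)=x\}$ is finitely generated.

We claim that $p(x)\in(A_0)_\fp$ for every $x\in A$ and every height one prime $\fp\subset R$. Put $T_1=\supp_\ell x\setminus T_0$. Let $\vi\in T_0$ and $\psi\in T_1$, and let $\fq$ be a prime of $\hLa_\ell$ over $\fp$. Suppose that $w_\vi^{-1}\ga\equiv w_\psi^{-1}\ga\pmod\fq$ for all $\ga\in\Ga$. Two homomorphisms from $\La$ to a domain which agree on $\La^G$ differ by an element of $G$. So for some $g\in G$ the element $w=w_\vi^{-1}gw_\psi$ acts trivially on $\La/(\fq\cap\La)$. The prime $\fq\cap\La$ has height at most one and is contained in $\ell$, whence $w\in N$. It follows that $g\in G\cap H=G_\ell$ and $w_\psi\in NG_\ell$, a contradiction.

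Since $\kk$ is infinite, there is therefore a single $\ga\in\Ga$ with $w_\vi^{-1}\ga\not\equiv w_\psi^{-1}\ga\pmod\fq$ for all such $\vi,\psi,\fq$. The polynomials
$$f_i(z)=\prod_{\vi\in T_i}(z-w_\vi^{-1}\ga),\qquad i=0,1,$$
are $G_\ell$-invariant, so they lie in $R[z]$. Their resultant is a unit of $R_\fp$. Choose $h=\sum z^ih_i\in R_\fp[z]$ with $h\equiv1\pmod{f_0}$ and $h\equiv0\pmod{f_1}$. Then $p(x)=\sum\ga^ixh_i\in A_\fp$, and the claim follows.

Thus $p(A)$ lies in $\bigcap_\fp(A_0)_\fp$, the reflexive hull of $A_0$, and so it is finitely generated. It is nonzero since $p(1)=1$. If $U=U\sm$, then $A=A\sm$ and $p(A)=p(A)\sm$, which contradicts Nakayama's lemma.
\end{proof}

\begin{proposition}\label{prop-empty}
Let $\Ga=\kk[x,y]$ and $L=K$. Let $\cM$ be the group generated by the automorphism $\sigma$ with $\sigma(x)=x$ and $\sigma(y)=2y$. The subring $U\subset K*\cM$ generated by $\Ga$, $\sigma^{\pm1}$ and $\partial=y^{-1}(x\sigma-1)$ is a Galois order, and its fiber over $\sm=(x,y)$ is empty.
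\end{proposition}

\begin{proof}
Clearly $U$ is a Galois ring. Let $u=\sum_{j\in S}a_j\sigma^j\in U$ with $|S|=s$. The form of the generators shows that $a_j\in\Ga[y^{-1}]$. The automorphism of $K*\cM$ which fixes $K$ and sends $\sigma$ to $x^{-1}\sigma$ takes $\partial$ to $y^{-1}(\sigma-1)$. Hence it takes $U$ to a ring of operators preserving $\Ga[x^{-1}]$. Applying the image of $u$ to $y^i$ gives
$$\sum_{j\in S}2^{ij}a_jx^{-j}\in y^{-i}\Ga[x^{-1}],\qquad0\le i<s.$$
Inverting the Vandermonde matrix, we get $a_j\in y^{1-s}\Ga[x^{-1}]\cap\Ga[y^{-1}]=y^{1-s}\Ga$. So $U(S)$ is finitely generated on both sides, and $U$ is a Galois order. Finally, $1=2\sigma x-\partial y\in U\sm$.
\end{proof}

\begin{remark}
This example shows that the finiteness of stabilizers must be understood as a hypothesis of \cite[Corollary 5.3]{FO2}. In the same setting the Galois order $\Ga*\cM$ has an infinite fiber over $(x,y)$, because $\sigma$ can act on a one-dimensional module by any nonzero scalar.
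\end{remark}

\subsection{Proof of Theorem A}
Let $d(\sm)$ be finite. Corollary \ref{cor-rank} and Lemma \ref{lem-spec} give $\mu(\sm)\le d(\sm)$. The module $A$ is nonzero and finitely generated, so $A/A\sm\ne0$. Hence $U/U\sm\ne0$, and any simple quotient of this module lies in $\Phi(\sm)$. This proves (1). Statements (2) and (3) follow from Propositions \ref{prop-refl} and \ref{prop-empty}. \qed

\section{The largest fiber of a Galois order}\label{sec-opt}

We keep the assumptions of Theorem B. Write $\hLa=\hLa_\ell$ and $B=\hLa^H\subset R=\hLa^{G_\ell}$, and let $F$ be the field of fractions of $R$. The idea of working over $B$ comes from Webster's description of the completed algebras of principal orders \cite{W}.

\subsection{Direct summands over the invariants}

\begin{lemma}\label{lem-beta}
The largest number of nonzero summands in a direct sum decomposition of the $B$-module $R$ is $\beta(\sm)$.
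\end{lemma}

\begin{proof}
By the Chevalley-Shephard-Todd theorem, $G_\ell\subset N$ and $D=\hLa^N$ is regular. So $R$ is free over $D$ of rank $[N:G_\ell]$. If a coset $hN$ fixes pointwise a divisor of $\operatorname{Spec}D$, then one of its elements fixes pointwise a divisor of $\operatorname{Spec}\hLa$, and $h\in N$. Thus $H/N$ acts on $D$ without reflections, and Auslander's theorem \cite{A} gives $\End_BD=D*(H/N)$. The quotient of $\End_BR$ by its radical is therefore the algebra of matrices of size $[N:G_\ell]$ over $\kk[H/N]$. It has at most $\beta(\sm)$ nonzero orthogonal idempotents, and this number is attained. Idempotents lift because $B$ is complete.
\end{proof}

\subsection{A local representation}
The ring $L*\hW$ acts on $Y=\bigoplus_{\ell'\in\hW\ell}\hL_{\ell'}$. Let $b\in B$ act on $\hL_{w\ell}$ as multiplication by $w(b)$. This is well defined and commutes with $L*\hW$. So $Y^G$ is a $(\cK,B)$-bimodule, and \S\ref{sub-weight} applies to it. Projection to $\hL_\ell$ identifies $Y^G(\sm)$ with $F$; the inverse map is $y\mapsto\tilde y=|G_\ell|^{-1}\sum_{g\in G}gy$. For $u\in\cK$ we write $D_u\in\End_BF$ for the operator $\tau_u$ on this component.

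\begin{lemma}\label{lem-local}
Let $U\subset\cK$ be a right Galois order.
\begin{enumerate}
\item For $u\in U$, the algebra $B[D_u]$ has exactly $t(u)$ maximal ideals.
\item There is a principal fractional ideal $I\subset F$ of $R$ which is stable under all $D_u$, $u\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in F$ define a homomorphism of $(U,B)$-bimodules $\theta_y:P\to Y^G$ by $\theta_y(u\otimes r)=u(\widetilde{ry})$. It maps $A$ to $F$. On $A$ we have $\theta_y\tau_u=D_u\theta_y$, and $\theta_y(1)=y$.

Let $x\in A$ and write $j_\ell(x)=\sum_{\vi\in T(\ell)}\vi c_\vi$ with $c_\vi\in\hL_\ell$. Since $U$ commutes with $G$, we have $\theta_y(x)=|G_\ell|^{-1}\sum_{g,\vi}g\vi(c_\vi y)$. For $w\in H$ let $\vi(w)$ be the element of $\cM\cap Gw$. Taking the component at $\ell$ and using the $G_\ell$-invariance of $j_\ell(x)$, we find
$$\theta_y(x)=\sum_{w\in H/G_\ell}w(c_{\vi(w)})\,w(y),$$
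where each term is independent of the representative $w$. The embeddings $w:F\to\hL_\ell$ in this sum are distinct, hence linearly independent. So if $\theta_y(x)=0$ for all $y$, then $x=0$.

Consequently a polynomial over $B$ kills $\tau_u$ on $A$ if and only if it kills $D_u$. That is, $B[D_u]\simeq B[\tau_u]$. The extension $B[\tau_u]\subset R[\tau_u]$ is finite, and in each of these two rings a maximal ideal is determined by the residue of $\tau_u$. Now (1) follows from Lemma \ref{lem-spec}(2).

The nonzero $B$-module $I_0=\theta_1(A)\subset F$ is finitely generated and stable under all $D_u$. In particular it is stable under $\Ga$, and hence under $R=\Ga B$. Let $I$ be the intersection of the localizations of $I_0$ at the height one primes of $B$. Then $I$ is again stable under the $B$-linear operators $D_u$, and it is a divisorial fractional ideal of $R$. It is principal because $R$ is regular.
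\end{proof}

\subsection{Proof of Theorem B}
Let $U$ be a right Galois order and $u\in U$. By Lemma \ref{lem-local}, the algebra $B[D_u]$ is a product of $t(u)$ local rings and acts faithfully on $I\simeq R$. Hence $t(u)\le\beta(\sm)$ by Lemma \ref{lem-beta}, and $\mu(\sm)\le\beta(\sm)$ by Lemma \ref{lem-spec}.

To construct an extremal order we use Hartwig's criterion \cite[Theorem 1.1]{H}. It says that $\Ga$ together with elements of $\cK$ generates a Galois order, provided that these elements preserve $\Ga\subset L$ and their supports generate $\cM$ as a monoid. Let $\vi_1,\dots,\vi_e$ generate the monoid $\cM$, and put $u_i=\sum_{g\in G}g\vi_ig^{-1}$.

By Lemma \ref{lem-beta} some $X_0\in\End_BR$ has $\beta(\sm)$ distinct eigenvalues on $R/\sm_BR$. Extend it to $\hLa$ by composing with the averaging over $G_\ell$. Since $\hLa=\La\otimes_{\La^H}B$, there is $X\in\End_{\La^H}\La\subset L*H$ which agrees with $X_0$ on $\hLa/\sm_B\hLa$. As $H$ fixes $\ell$, we can choose $a\in\La^H$ with $a(\ell)=1$ which vanishes to any prescribed order at the other points of $G\ell$. Write $aX=\sum_{h\in H}a_h\psi_hg_h$ with $a_h\in L$, $\psi_h\in\cM$ and $g_h\in G$. Put
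$$u=\sum_{g\in G}g\Big(\sum_ha_h\psi_h\Big)g^{-1}\in\cK.$$
On $G$-invariant vectors $u$ acts as $\sum_ggaX$, so it preserves $\Ga$. The operator $X$ is $\La^H$-linear, so it preserves $\bigoplus\hLa_{\ell'}\subset Y$. Hence $D_u$ preserves $R$. If $a$ vanishes to a high enough order, the terms with $g\notin G_\ell$ contribute to $D_u(R)$ only elements of $\sm_B\hLa$. The remaining terms give $D_u\equiv|G_\ell|X_0$ on $R/\sm_BR$. So $B[D_u]$ has at least $\beta(\sm)$ maximal ideals. By Lemmas \ref{lem-local} and \ref{lem-spec}, the Galois order $U$ generated by $\Ga,u,u_1,\dots,u_e$ has $\mu(\sm)=\beta(\sm)$.

It remains to turn multiplicities into distinct modules. For every $M$ in the fiber of $U$, choose a basis of $M(\sm)$ in which $\Ga$ is triangular. By the density theorem some $v\in U$ preserves these spaces and is diagonal in these bases, with $\beta(\sm)$ distinct eigenvalues in all. Choose a nonzero $\ga\in\Ga$ which kills all the $M(\sm)$. Then $\Ga,v,u_1\ga,\dots,u_e\ga$ generate a Galois order $U'$, which acts on each $M(\sm)$ by triangular matrices. The diagonal entries define $\beta(\sm)$ non-isomorphic one-dimensional $U'$-modules killed by $\sm$. By the upper bound they exhaust the fiber of $U'$. \qed

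\section{Gelfand-Tsetlin modules for $\so_n$}\label{sec-so}

\subsection{Gelfand-Tsetlin bases}
Let $\kk=\bC$. Realize $\so_k$ as the skew-symmetric matrices in the upper left $k\times k$ corner. The elements $I_k=E_{k+1,k}-E_{k,k+1}$, $k<n$, generate $U=U(\so_n)$. Let $\La$ be the polynomial ring in the variables $x_{kj}$, where $2\le k\le n$ and $1\le j\le r_k$. We call $(x_{kj})_j$ the $k$-th row of $x$. Put $G=W_2\times\dots\times W_n$. Let $\cM$ be the lattice with basis $e_{kj}$, $k<n$, written additively and acting on points by translations. Thus $\vi^{-1}(\ga)=\ga(x+\vi)$, and conjugation by $g\in G$ sends $\vi$ to $g\vi$.

We use the following classical facts \cite{GT}; the formulas are the case $q=1$ of \cite[(12)--(16)]{GI}. The direct sum of all irreducible representations of $SO_n$ is a faithful $U$-module. It has a basis $\xi_p$, $p\in\cP$, which is orthonormal for a Hermitian form invariant under the compact group. Here the $k$-th row of $p$ is a highest weight of $SO_k$ plus the half-sum of the positive roots, and $\cP$ is defined by the interlacing inequalities. The set $\cP$ is Zariski dense. The Harish-Chandra isomorphisms identify $\Ga$ with $\La^G$, and $\ga\xi_p=\ga(p)\xi_p$. The vector $I_k\xi_p$ is a combination of $\xi_p$ and the $\xi_{p\pm e_{kj}}$. If $p+e_{kj}\in\cP$, then the coefficient of $\xi_{p+e_{kj}}$ has squared modulus $|a_{kj}(p)|$, where
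\begin{equation}\label{eq-GT}
a_{kj}(x)=\frac{\prod_i\big((x_{kj}+\frac12)^2-x_{k+1,i}^2\big)\prod_i\big((x_{kj}+\frac12)^2-x_{k-1,i}^2\big)}{4\,(x_{kj}+\frac12)^{2\epsilon_k}\prod_\alpha\alpha(x)\,\alpha(x+e_{kj})}.
\end{equation}
Here $\epsilon_k$ is $1$ for odd $k$ and $0$ for even $k$, and $\alpha$ runs over the positive roots of $\so_k$ which involve $x_{kj}$. The positive roots are $x_{ki}\pm x_{kj}$ for $i<j$, together with the $x_{kj}$ when $k$ is odd.

\subsection{Maximal commutativity}

\begin{lemma}\label{lem-max}
The centralizer of $\Ga$ in $U$ is $\Ga$.
\end{lemma}

\begin{proof}
Identify $\operatorname{gr}U$ with $\bC[\so_n]$. For $X\in\so_n$ let $X_k$ be its $k\times k$ corner. The basic $SO_k$-invariants of the $X_k$ define a map $\Psi:\so_n\to\bC^{r_2+\dots+r_n}$. By a theorem of Colarusso and Evens \cite[Theorem 1.1]{CE}, $\Psi$ is surjective. Let $\Ga_0$ be the polynomial algebra generated by its components. Every homogeneous element of $\Ga_0$ is the symbol of an element of $\Ga$. By induction on the degree, it suffices to show that a polynomial $b$ which Poisson commutes with $\Ga_0$ lies in $\Ga_0$.

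We describe the generic fibers of $\Psi$, as in \cite{C}. Consider a fiber on which each $X_k$, $k<n$, has $2r_k$ distinct nonzero eigenvalues $\pm c_j$, none of which is an eigenvalue of $X_{k+1}$. The Hamiltonian vector field of an invariant $h$ of $\so_k$ is $[\nabla h(X_k),X]$, and these gradients span the centralizer of $X_k$ in $\so_k$. Hence $b$ does not change when $X$ is conjugated by the maximal torus $\mathbb T\subset SO_k$ centralizing $X_k$. Such a conjugation also preserves $X_k$ and $\Psi(X)$.

The matrix $X_{k+1}$ is obtained from $X_k$ by adding a column $v$ and the row $-v^t$, and
$$\frac{\det(z-X_{k+1})}{\det(z-X_k)}=z+v^t(z-X_k)^{-1}v.$$
Decompose $v=v_0+\sum_j(v_j^++v_j^-)$ according to the eigenvalues $0,\pm c_j$ of $X_k$. The residue at $c_j$ is the scalar product $(v_j^+,v_j^-)$. So this product is nonzero and is determined by $\Psi(X)$. For even $k$ we have $v_0=0$. For odd $k$, the vector $v_0$ is determined by $X_k$ and the Pfaffian of $X_{k+1}$. The torus $\mathbb T$ multiplies $v_j^\pm$ by $t_j^{\pm1}$, with arbitrary $t_j\in\bC^\times$. Thus $X_k$ and $\Psi(X)$ determine $X_{k+1}$ up to conjugation by $\mathbb T$. Since $\Psi(X)$ determines $X_2$, induction on $k$ shows that $b$ is constant on the fiber.

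Hence $b=b_1/b_2$ with coprime $b_1,b_2\in\Ga_0$. As $\Psi$ is surjective, $b_1$ vanishes at every zero of $b_2$ in $\Specm\Ga_0$. So $b_2$ is a constant.
\end{proof}

\subsection{The twisted order}
For $u\in U$ write
$$u\xi_p=\sum_{\vi\in\cM}u_\vi(p)\,\xi_{p+\vi},$$
with $u_\vi(p)=0$ if $p+\vi\notin\cP$. Only finitely many of the functions $u_\vi$ are nonzero. Let $\cR$ be the algebra of functions on $\cP$, modulo those supported in a hypersurface. It contains $L$. Complex conjugation on $\cR$ preserves $\Ga$, $K$ and $L$, and on $L$ it commutes with $G$. For a fixed $\vi$, the points $p\in\cP$ with $p+\vi\notin\cP$ lie on finitely many hyperplanes.

For $f=\sum\ga_i\otimes\ga_i'\in\Ga\otimes\Ga$ put $f\cdot u=\sum\ga_iu\ga_i'$ and $f_\vi(x)=\sum\ga_i(x+\vi)\ga_i'(x)$. Then $(f\cdot u)_\vi=f_\vi u_\vi$, and $f$ acts on $V_\vi$ as the scalar $f_\vi$. We need the following variant of \cite[Lemma 2.4]{FO2}.

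\begin{lemma}\label{lem-cut}
Let $S\subset\cM$ be finite and $G$-stable, and let $\vi\in\cM$. There is $f\in\Ga\otimes\Ga$ with $f_\vi(0)=1$ and $f_\psi=0$ for all $\psi\in S\setminus G\vi$.
\end{lemma}

\begin{proof}
Choose $\ga\in\Ga$ with $\ga(\vi)\ne\ga(\psi)$ for all $\psi\in S\setminus G\vi$. The product of the elements $\ga\otimes1-1\otimes\ga(x+\psi)$ over these $\psi$ lies in $\Ga\otimes\Ga$ by $G$-invariance. A scalar multiple of it has the required properties.
\end{proof}

\begin{proposition}\label{prop-so}
The algebra $U(\so_n)$ is a twisted right Galois order over $\Ga$.
\end{proposition}

\begin{proof}
The algebra $U$ is a domain, so it is torsion-free. Let $u\in U$, and let $S$ be a finite $G$-stable set outside which $u_\vi=0$. The map $\Ga\otimes L\to L^S$, $f\mapsto(f_\vi)_{\vi\in S}$, is surjective, because the characters $\vi^{-1}|_\Ga$ are distinct. Its kernel is $G$-stable, so by Galois descent it is spanned over $L$ by elements of $\Ga\otimes\Ga$. These elements kill $u$, by faithfulness. Hence $u=\sum_{\vi\in S}u^\vi$ with $u^\vi\in V_\vi$, and $V=\bigoplus V_\vi$.

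The subspace $V_0$ is $G$-stable, so it is spanned by $U\cap V_0$. By Lemma \ref{lem-max}, $U\cap V_0=\Ga$. Thus $V_0=L$, and $E(u):=u^0$ lies in $K$. Given a finite $G$-stable set $S$, apply Lemma \ref{lem-cut} with $\vi=0$ and put $\delta_S=f_0\in\Ga$. Then
\begin{equation}\label{eq-E}
f\cdot u=E(u)\,\delta_S\in\Ga\quad\text{for all }u\in U(S),\qquad\delta_S(0)=1.
\end{equation}
Comparing diagonal matrix coefficients shows that $E(u)=u_0$ in $\cR$.

Define $L$-linear maps $\iota_\vi:V\to\cR$ by $\iota_\vi(u\otimes h)=u_\vi h$. Since $\iota_\vi(\ga v)=\ga(x+\vi)\iota_\vi(v)$, the map $\iota_\vi$ vanishes on $V_\psi$ for $\psi\ne\vi$. Put
$$\langle v,v'\rangle=\sum_\vi\iota_\vi(v)\overline{\iota_\vi(v')}.$$
Let $*$ be the antilinear anti-involution of $U$ with $I_k^*=-I_k$. For $u,v\in U$ we have $\langle u,v\rangle=(v^*u)_0=E(v^*u)\in K$. So we obtain a $G$-equivariant Hermitian form on $V$ with values in $L$.

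Suppose that $u\in U$ and $\langle u,u\rangle=0$. Then all $u_\vi$ vanish outside the zero set of some nonzero $\ga\in\Ga$. Hence $u\ga=0$ and $u=0$. The form is thus non-degenerate on every finite dimensional $K$-subspace of $U\otimes_\Ga K$, and it remains so after extending scalars to $L$. Consequently the maps $\iota_\vi$ have no common kernel.

Let $0\ne v\in V_\vi$. Then $\iota_\vi(v)\neq0$, so $\langle v,v\rangle=|\iota_\vi(v)|^2$ is a nonzero element of $L$. Hence $\iota_\vi(v)$ is invertible in $\cR$. It follows that the linear form $\langle\,\cdot\,,v\rangle:V_\vi\to L$ is injective. This proves (O1).

For (O2) we argue in the spirit of \cite[Theorem 5.2]{FO1}. Choose $v_1,\dots,v_s\in U(S)$ which form a basis of the right $K$-span of $U(S)$. The sets $v_i^*U(S)$ span a finite dimensional right $K$-space, so they lie in $U(S')$ for some finite $G$-stable $S'$. By \eqref{eq-E}, the map $u\mapsto(E(v_i^*u))_i$ embeds the right $\Ga$-module $U(S)$ in $(\delta_{S'}^{-1}\Ga)^s$. Hence $U(S)$ is finitely generated.
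\end{proof}

\begin{remark}\label{rem-GK}
For $n\ge7$ the algebra $U(\so_n)$ is not isomorphic to a Galois ring in $(L*\cM)^G$. Indeed, $L*\cM$ is a localization of the ring of differential operators on a torus, with the top row adjoined as central variables. The substitution $t\mapsto(1-t)/(1+t)$ in each coordinate of the torus makes the action of $G$ linear and generated by reflections. By \cite{EFOS}, the skew field of fractions of $(L*\cM)^G$ is then a Weyl field over a purely transcendental extension of $\bC$. Premet \cite{P} proved that this fails for $U(\so_n)$ when $n\ge7$. We do not use this remark below.
\end{remark}

\subsection{A module of maximal multiplicity}
Let $\sm_0=\pi(0)$. Then $d(\sm_0)=1$. By Theorem A the fiber over $\sm_0$ consists of a single module $M$, and $M(\sm_0)=\bC y$ is one-dimensional. Let $c(u)$ be the scalar by which $\tau_u$ acts on $y$. For $f$ as in \eqref{eq-E} we have $c(f\cdot u)=f_0(0)c(u)=c(u)$. Hence $E(u)$ is regular at $0$, and
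\begin{equation}\label{eq-c}
c(u)=E(u)(0).
\end{equation}

Let $\la\in\cM$ have $k$-th row $(r_k,\dots,2,1)$ for odd $k<n$, and $(r_k-1,\dots,1,0)$ for even $k<n$. Its top row is zero. The group $G'=W_2\times\dots\times W_{n-1}$ has order $Q$ and acts simply transitively on $G\la$. Let $\Delta$ be the product of the positive roots of $\so_2,\dots,\so_{n-1}$.

\begin{lemma}\label{lem-z}
There is $z\in U(G\la)$ with $\langle z^\la,z^\la\rangle=\nu/\Delta$, where $\nu\in L$ is regular and nonzero at $0$.
\end{lemma}

\begin{proof}
Choose a path $0=\la_0,\la_1,\dots,\la_e=\la$ with steps $\la_s-\la_{s-1}=e_{k_sj_s}$, such that in each row an entry reaches its final value before the next entry is changed. Put $z_0=1$ and $z_s=f^{(s)}\cdot(I_{k_s}z_{s-1})$. Here $f^{(s)}$ is given by Lemma \ref{lem-cut} for $\vi=\la_s$, with $S$ containing every $\psi$ for which $(I_{k_s}z_{s-1})_\psi\ne0$. Then $(z_s)_\psi=0$ unless $\psi\in G\la_s$, and so $z_s\in U(G\la_s)$.

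In each row of $\la_s$ the nonzero entries are positive and distinct. Comparing absolute values of entries, we see that $\la_{s-1}$ is the only $\psi\in G\la_{s-1}$ with $\la_s-\psi\in\{0,\pm e_{k_sj}\}$. So exactly one product of matrix coefficients contributes to $(z_s)_{\la_s}$. Put $h_s=|(z_s)_{\la_s}|^2=\langle z_s^{\la_s},z_s^{\la_s}\rangle\in L$. In $\cR$ we get
$$h_s=|f^{(s)}_{\la_s}|^2\,|a_{k_sj_s}(x+\la_{s-1})|\,h_{s-1}.$$
Squaring gives an identity in the field $L$. Hence the same formula holds in $L$, up to sign, with $a_{k_sj_s}$ in place of its absolute value.

The factors $f^{(s)}_{\la_s}$ equal $1$ at $x=0$. All $\la_s$ have integer entries, so the factors of \eqref{eq-GT} containing $\frac12$ do not vanish at $x=0$. Now let $\alpha$ be a positive root of $\so_k$, $k<n$. It contributes $\alpha(x+\la_{s-1})\alpha(x+\la_s)$ to the denominator at each step where $\alpha(\la_s)\ne\alpha(\la_{s-1})$. By the choice of the path, the sequence $\alpha(\la_s)$ starts at $0$, becomes positive at some step, and never returns to $0$. So exactly one of these factors vanishes at $x=0$, and it equals $\alpha(x)$. Thus $z=z_e$ has the required property.
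\end{proof}

The last step uses divided differences, as do the constructions of singular modules for $\gl_n$ in \cite{EMV}, \cite{FGRZ}.

\begin{proposition}\label{prop-sharp}
We have $\dim M(\pi(\la))\ge Q$.
\end{proposition}

\begin{proof}
Let $z$ be as in Lemma \ref{lem-z} and let $\ga\in\Ga$. The element $\prod_{\vi\in G\la}(\ga\otimes1-1\otimes\ga(x+\vi))$ of $\Ga\otimes\Ga$ kills $z$. Applying this relation to $y$ gives $(\ga-\ga(\la))^Qzy=0$. Hence $\Ga zy\subset M(\pi(\la))$.

For $b\in L$ put $\partial b=\Delta^{-1}\sum_{g\in G'}\sgn(g)\,g(b)$. We have $z^{g\la}=g(z^\la)$ and the form is $G$-equivariant. Therefore
$$E(z^*\ga z)=\langle\ga z,z\rangle=\sum_{g\in G'}g\big(\ga(x+\la)\,\nu/\Delta\big)=\partial\big(\ga(x+\la)\,\nu\big).$$
Let $C$ be the quotient of the local ring of $\La$ at $0$ by the ideal generated by the $G'$-invariants vanishing at $0$, which include the top row variables. This is the coinvariant algebra of the Weyl group $G'$. It has dimension $Q$, and by Poincar\'e duality the pairing $(b,b')\mapsto\partial(bb')(0)$ on $C$ is non-degenerate. The function $\nu$ is a unit in $C$. Since $\la$ has trivial stabilizer in $G'$, the map $\Ga\to C$, $\ga\mapsto\ga(x+\la)$, is surjective.

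By \eqref{eq-c}, the bilinear form $(\ga,\ga')\mapsto c(z^*\ga'\ga z)$ on $\Ga$ therefore has rank $Q$. This form depends on $\ga$ only through the vector $\ga zy$. Hence $\dim\Ga zy\ge Q$.
\end{proof}

\subsection{Proof of Theorem C}
Let $\ell$ be the point with rows $\ell^{(k)}$. A shift $\vi\in\cM$ lies in $T(\ell)$ if and only if it moves each row $\ell^{(k)}$, $k<n$, to a point of $W_k\ell^{(k)}$. So
$$d(\sm)=\prod_{k=2}^{n-1}\big|W_k\ell^{(k)}\cap(\ell^{(k)}+\bZ^{r_k})\big|\le Q.$$
The inequalities now follow from Proposition \ref{prop-so} and Theorem A. Together with Proposition \ref{prop-sharp}, they give $\dim M(\pi(\la))=Q$. \qed

\end{document}
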